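\documentclass[a4paper,11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\calI}{\mathcal{I}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\capac}{\mathsf{cap}}
\newcommand{\dem}{\mathsf{dem}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\depth}{\mathsf{depth}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A $16/7$-Approximation for Bounded Treewidth Sparsest Cut in $\FPT$ Time,
and a Gap in the Factor 2 Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-uniform sparsest cut problem asks for a cut of least capacity per unit of
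separated demand. Cohen-Addad, M\"omke and Verdugo state that it has a
$2$-approximation running in time $2^{2^{O(k)}}|\calI|^{O(1)}$, where $k$ is the
treewidth of the supply graph. We show that the lemma giving the factor $2$ in
their arXiv paper is false, already for an optimal LP solution on a path with four
vertices. We then give a short proof of a deterministic $16/7$-approximation with
the same running time. Its core is one inequality about two conditional
expectations, in which the constant $16/7$ is best possible. This falls short of
the stated theorem: we neither prove nor disprove that the factor $2$ can be
reached in $\FPT$ time.
\end{abstract}

\section{Introduction}

An instance $\calI=(G,D,\capac,\dem)$ of the non-uniform sparsest cut problem
consists of a supply graph $G=(V,E_G)$ with positive integer capacities and a
demand graph $D=(V,E_D)$ with positive integer demands, where $E_D\ne\emptyset$.
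Let $n=|V|$ and let $|\calI|$ be the encoding length. We describe a cut by a
labelling $\xi\colon V\to\{-1,1\}$. We write $\capac(\xi)$ and $\dem(\xi)$ for the
total capacity and the total demand of the edges whose ends have different labels.
The task is to approximate
\[
\opt=\min\{\capac(\xi)/\dem(\xi):\dem(\xi)>0\}.
\]
The problem is $\NP$-hard \cite{MS90}, and in general graphs it has an
$O(\sqrt{\log n})$-approximation \cite{CNR25}.

Suppose that $G$ has treewidth $k$. Chlamt\'a\v{c}, Krauthgamer and Raghavendra
\cite{CKR10} achieved a factor depending only on $k$ in time
$2^{O(k)}|\calI|^{O(1)}$. Gupta, Talwar and Witmer \cite{GTW13} achieved the factor
$2$ in time $n^{O(k)}|\calI|^{O(1)}$, and showed that under the Unique Games
Conjecture no smaller constant is possible for all fixed $k$. Theorem~1 of
Cohen-Addad, M\"omke and Verdugo \cite{CMV21} asserts the factor $2$ in time
$2^{2^{O(k)}}|\calI|^{O(1)}$.

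Our aim was a simpler proof of that theorem, and \emph{we do not achieve it}. The
proof in \cite{CMV21} rests on its Lemma~4, which says that the rounding cuts each
demand edge with probability at least half its LP value.
Proposition~\ref{prop:counter} below is a counterexample to this lemma, and we
have found no repair that keeps the factor $2$. We prove the following instead,
with the same running time and the factor $16/7\approx2.286$.

\begin{theorem}\label{thm:main}
A deterministic algorithm finds, for any instance $\calI$ whose supply graph has
treewidth $k$, a cut $\xi$ with $\dem(\xi)>0$ and
$\capac(\xi)/\dem(\xi)\le\frac{16}{7}\,\opt$ in time
\[
2^{2^{O(k)}}|\calI|^{O(1)}.
\]
\end{theorem}

All our references to \cite{CMV21} are to the arXiv version. The conference and
journal versions \cite{CMV24} announce the same result, and we have not examined
their proofs.

The algorithm is essentially that of \cite{CMV21}, which builds on
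\cite{CKR10,GTW13}. It groups the levels of a balanced tree decomposition into
blocks, solves a part of the Sherali--Adams hierarchy \cite{SA90}, and samples the
blocks from the root downwards. Our contribution is the analysis of the demand
edges. In \cite{GTW13}, the two ends of a demand edge are sampled independently
given one common set of vertices. After grouping, they are sampled given two
different sets, and Lemma~\ref{lem:inequality} determines exactly what this costs.
The rest of the argument is also shorter than in \cite{CMV21}. Blocks of height
$3k+3$ remove the optimization of the height through the Lambert function, and one
recurrence replaces the case analysis in the derandomization.

\subsection{Related Work}

Chalermsook et al.\ \cite{CKMSUV24} obtain the factor $O(k^2)$ in time
$2^{O(k)}|\calI|^{O(1)}$ and a constant factor in time $2^{O(k^2)}|\calI|^{O(1)}$.
They bound the loss of the same kind of rounding by $O(\Delta^2)$, where the
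\emph{combinatorial diameter} $\Delta$ measures how many bags matter between the
ends of a demand edge. We borrow this point of view.
Lemma~\ref{lem:inequality} gives the sharp constant when three bags matter.

That lemma is close to a classical fact: for orthogonal projections $P$ and $Q$,
the numerical range of $PQ$ has real part at least $-1/8$. See \cite{Klaja12} for
a study of this range. We give a direct proof of what we need. Finally, a recent
preprint \cite{OAI26} embeds graphs of each fixed treewidth into $L_1$ with bounded
distortion. Its bound is allowed to depend on the treewidth, and we do not use it.

\section{Preliminaries: Tree Decompositions}

A tree decomposition of $G$ is a rooted tree $\calT$ with a bag $X_i\subseteq V$ at
each node $i$. Every edge of $G$ must lie in some bag, and for every vertex the
nodes whose bags contain it must form a nonempty subtree. The treewidth of $G$ is
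the least $k$ for which some tree decomposition has all bags of size at most
$k+1$. We use the following result of Bodlaender.

\begin{lemma}[{\cite[Theorem 4.2]{Bod88} and \cite{Bod96}}]\label{lem:balanced}
Given a graph with $n$ vertices and treewidth $k$, one can compute in time
$2^{O(k^3)}n$ a tree decomposition in which every node has at most two children,
the depth is $O(\log n)$, and every bag has at most $3k+3$ vertices.
\end{lemma}

Fix such a decomposition $\calT$ of $G$ and put $w=3k+3$. By adding a new root, we
may assume that the root bag is empty. The constant in the depth bound is
absolute, so $\calT$ has $n^{O(1)}$ nodes.

\section{The LP Relaxation and the Rounding Algorithm}

Let $\calM$ be the set of nodes of $\calT$ whose depth is a multiple of $w$. We
view $\calM$ as a rooted tree, in which the parent of a node is its ancestor $w$
levels higher in $\calT$. For $i\in\calM$ we define three sets of vertices:
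\begin{itemize}[nosep]
\item $C_i$ is the union of the bags of $i$ and of its ancestors in $\calM$;
\item $Y_i$ is the union of $C_i$ and the bags of the descendants of $i$ in
$\calT$ that are at most $w$ levels below $i$;
\item $N_i=Y_i\setminus C_i$.
\end{itemize}
At the root, $C_i$ is empty.

\begin{lemma}\label{lem:blocks}
These sets have the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item Each $Y_i$ has size $2^{O(k)}+O(\log n)$, and each supply edge lies in some
$Y_i$.
\item If $j$ is a child of $i$ in $\calM$, then $C_i\subseteq C_j\subseteq Y_i$.
\item Each vertex $s$ belongs to $N_i$ for exactly one $i\in\calM$, which we
denote by $h(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $C_i$ is a union of at most $1+\depth(\calT)/w$ bags, so
$|C_i|\le w+\depth(\calT)$. The set $Y_i$ adds fewer than $2^{w+1}$ bags, and every
bag lies in some $Y_i$. This gives (a). Part (b) follows from $C_j=C_i\cup X_j$.

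For (c), let $p$ be the highest node of $\calT$ whose bag contains $s$. The nodes
whose bags contain $s$ form a subtree, so $s\in N_i$ if and only if $p$ is a
descendant of $i$ between $1$ and $w$ levels below it. Since $p$ is not the root,
this holds for exactly one $i\in\calM$.
\end{proof}

\subsection{The LP Relaxation}

For all $i,j\in\calM$, including $i=j$, the relaxation has a probability
distribution $x_{ij}$ on the labellings of $Y_i\cup Y_j$. Any two of these
distributions are required to have the same marginal on the intersection of their
domains. Hence every set $S$ contained in some $Y_i\cup Y_j$ has a well-defined
marginal $x_S$. By Lemma~\ref{lem:blocks}(c), this includes every pair
$e=\{s,t\}$. Let $y(e)$ be the probability under $x_e$ that $s$ and $t$ have
different labels. Among the solutions with positive denominator, we minimize
\begin{equation}\label{eq:lp}
\frac{\sum_{e\in E_G}\capac(e)\,y(e)}{\sum_{e\in E_D}\dem(e)\,y(e)}.
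\end{equation}
Call the minimum $\lambda$. The point masses given by an optimal cut are feasible,
so $\lambda\le\opt$.

To solve \eqref{eq:lp} we use the usual normalization \cite{CC62}. Let the $x_{ij}$
be nonnegative measures with consistent marginals, set the denominator to $1$, and
minimize the numerator. Consistency forces all the measures to have the same total
mass, which is positive, and we divide by it. By Lemma~\ref{lem:blocks}(a), this
linear program has $2^{2^{O(k)}}n^{O(1)}$ variables and constraints. We can
therefore compute a rational optimal solution $x$ within the time bound of
Theorem~\ref{thm:main}.

\subsection{The Rounding Algorithm}

We first round $x$ at random. By Lemma~\ref{lem:blocks}(b) and (c), the procedure
below labels each vertex once, and $C_i$ is already labelled when it reaches $i$.

\begin{algorithm}[H]
\caption{Top-Down Sampling}\label{alg:round}
\begin{algorithmic}[1]
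\For{$i\in\calM$, parents before children}
\State Using fresh randomness, draw $\xi|_{N_i}$ from $x_{Y_i}$ conditioned on
$\xi|_{C_i}$.
\EndFor
\State Return $\xi$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:supply}
For each $i\in\calM$, the labelling $\xi|_{Y_i}$ has distribution $x_{Y_i}$. In
particular, each supply edge $e$ is cut with probability $y(e)$.
\end{lemma}

\begin{proof}
We use induction on the depth of $i$. The labelling $\xi|_{C_i}$ has distribution
$x_{C_i}$: this is trivial at the root, and elsewhere it follows from the statement
for the parent and Lemma~\ref{lem:blocks}(b). So the step at $i$ conditions on an
event of positive probability, and extends $\xi|_{C_i}$ to a sample of $x_{Y_i}$.
The second statement follows from Lemma~\ref{lem:blocks}(a).
\end{proof}

The next lemma is the source of the factor $16/7$.

\begin{lemma}\label{lem:inequality}
Let $\sigma,\tau,U,W$ be random variables on a finite probability space, with
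$\sigma,\tau\in\{-1,1\}$. Put $a=\EE(\sigma\mid U)$ and $b=\EE(\tau\mid W)$. Then
\[
1-\EE(ab)\ \ge\ \tfrac{7}{16}\bigl(1-\EE(\sigma\tau)\bigr).
\]
\end{lemma}

\begin{proof}
Consider the random variable
\[
F=9+7\sigma\tau+8(a-b)^2-8(a\sigma+b\tau).
\]
If $\tau=-\sigma$, then $F=2\bigl(1-2\sigma(a-b)\bigr)^2\ge0$. If $\tau=\sigma$,
then $F\ge16-8\sigma(a+b)\ge0$, because $|a|,|b|\le1$. Since
$\EE(a\sigma)=\EE(a^2)$ and $\EE(b\tau)=\EE(b^2)$, we conclude that
\[
0\le\EE(F)=9+7\,\EE(\sigma\tau)-16\,\EE(ab)
=16\bigl(1-\EE(ab)\bigr)-7\bigl(1-\EE(\sigma\tau)\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:demand}
Each demand edge $e=\{s,t\}$ is cut with probability at least $\frac{7}{16}y(e)$.
\end{lemma}

\begin{proof}
Let $i$ be the lowest common ancestor of $h(s)$ and $h(t)$ in $\calM$. If $h(s)=i$,
put $A=\{s\}$. Otherwise put $A=C_j$, where $j$ is the child of $i$ on the path to
$h(s)$. Define $B$ from $t$ in the same way. Lemma~\ref{lem:blocks}(b) gives
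\begin{equation}\label{eq:three}
A\cup\{s\}\subseteq Y_{h(s)},\qquad A\cup B\subseteq Y_i,\qquad
B\cup\{t\}\subseteq Y_{h(t)}.
\end{equation}
For a labelling $\alpha$ of $A$, let $a(\alpha)$ be the mean label of $s$ under
$x_{A\cup\{s\}}$ conditioned on $\alpha$. Define $b$ from $B$ and $t$ in the same
way.

Condition on $\xi|_{Y_i}$. If $h(s)=i$, then $\xi_s$ is fixed and equals
$a(\xi|_A)$. Otherwise, by Lemma~\ref{lem:blocks}(b), $\xi_s$ is a function of
$\xi|_A$ and the fresh randomness used in the subtree of $j$. Its conditional mean
then depends only on $\xi|_A$, and it equals $a(\xi|_A)$ by
Lemma~\ref{lem:supply} applied to $h(s)$. The same holds for $t$. If neither label
is fixed, the two subtrees are disjoint. Thus $\xi_s$ and $\xi_t$ are conditionally
independent in all cases, and
\[
\EE(\xi_s\xi_t)=\EE\bigl(a(\xi|_A)\,b(\xi|_B)\bigr).
\]

Now draw $\eta$ from $x_{h(s)h(t)}$. By \eqref{eq:three}, its domain contains
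$A\cup B\cup\{s,t\}$. By Lemma~\ref{lem:supply} applied to $i$, both $\xi$ and
$\eta$ have distribution $x_{A\cup B}$ on $A\cup B$, so we may replace $\xi$ by
$\eta$ on the right-hand side above. Moreover, $a(\eta|_A)$ is the conditional
expectation of $\eta_s$ given $\eta|_A$, and likewise for $b$.
Lemma~\ref{lem:inequality} therefore yields
\[
\PP(\xi_s\ne\xi_t)=\frac{1-\EE\bigl(a(\eta|_A)\,b(\eta|_B)\bigr)}{2}
\ \ge\ \frac{7}{16}\cdot\frac{1-\EE(\eta_s\eta_t)}{2}=\frac{7}{16}\,y(e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the method of conditional expectations. For a labelling $\pi$ of a subset
of $V$, let $\mathbf 1_\pi$ indicate that $\xi$ extends $\pi$, and put
\[
c(\pi)=\EE\bigl(\capac(\xi)\,\mathbf 1_\pi\bigr),\qquad
d(\pi)=\EE\bigl(\dem(\xi)\,\mathbf 1_\pi\bigr).
\]
Call $\pi$ \emph{good} if $d(\pi)>0$ and $c(\pi)\le\frac{16}{7}\lambda\,d(\pi)$.
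The empty labelling is good by Lemmas~\ref{lem:supply} and~\ref{lem:demand}.

Suppose that $\pi$ is good, and consider its two extensions to one more vertex.
Their values of $c$ add up to $c(\pi)$, and their values of $d$ add up to $d(\pi)$.
If both have $d>0$, then one of them is good by averaging. If one has $d=0$, then
the other is good. After $n$ such steps we reach a good labelling of $V$. It
separates positive demand, and its ratio is at most
$\frac{16}{7}\lambda\le\frac{16}{7}\opt$.

It remains to compute $c$ and $d$. Each is a weighted sum of $O(n^2)$ probabilities
that $\xi$ extends a given partial labelling, so it suffices to compute
$\EE(\mathbf 1_\pi)$ for an arbitrary $\pi$. For $i\in\calM$ and a labelling
$\gamma$ of $C_i$ with $x_{C_i}(\gamma)>0$, let $g_i(\gamma)$ be the probability,
given $\xi|_{C_i}=\gamma$, that all labels drawn in the subtree of $i$ are
compatible with $\pi$. Then
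\[
g_i(\gamma)=\sum_{\eta}\frac{x_{Y_i}(\eta)}{x_{C_i}(\gamma)}
\prod_{j\text{ child of }i}g_j(\eta|_{C_j}),
\]
where $\eta$ ranges over the labellings in the support of $x_{Y_i}$ that extend
$\gamma$ and are compatible with $\pi$ on $N_i$. The value at the root is
$\EE(\mathbf 1_\pi)$.

Evaluating this recurrence from the leaves takes $2^{2^{O(k)}}n^{O(1)}$ arithmetic
operations. If $x$ is scaled to be integral, the product of all the nonzero
integers $x_{C_i}(\gamma)$ is a common denominator for every number that occurs.
So all these numbers have length polynomial in the encoding length of $x$. Adding
the time for Lemma~\ref{lem:balanced} and for the linear program gives the stated
bound.
\end{proof}

\section{The Obstacle to the Factor 2}

Algorithm~1 of \cite{CMV21} samples each bag from the LP solution, conditioned on
the adhesions along its path to the root. The adhesion of a bag is its
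intersection with its parent. Lemma~4 of \cite{CMV21} asserts that, for every
feasible solution, each demand edge $e$ is then cut with probability at least
$y(e)/2$.

\begin{proposition}\label{prop:counter}
There are an instance of treewidth $1$, a tree decomposition of width $1$ and depth
$1$, and an optimal solution of the relaxation of \cite{CMV21}, such that a demand
edge with $y(e)=1$ is cut with probability $13/27<1/2$.
\end{proposition}

\begin{proof}
Let $G$ be the path $s,u,v,t$ with unit capacities, and let $e=\{s,t\}$ be the only
demand edge, with unit demand. Take the root bag $\{u,v\}$ with children $\{s,u\}$
and $\{v,t\}$. Consider the random cut that gives $s$ a uniform label and cuts
exactly one of the three supply edges, chosen uniformly and independently of that
label. Its marginals form a feasible solution with $y=1/3$ on each supply edge and
$y(e)=1$, so its value is $1$. This is optimal. Indeed, every feasible solution
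includes a distribution on the union of the two child bags, which is $V$, and so
$y(e)$ is at most the sum of $y$ over the supply edges.

The algorithm cuts $\{u,v\}$ with probability $1/3$. It then samples $s$ given only
$u$, and $t$ given only $v$. In our solution, whether an edge is cut is independent
of the label of either one of its ends. Hence the algorithm cuts the three edges
independently, each with probability $1/3$. It separates $s$ from $t$ when it cuts
an odd number of them, which has probability
\[
3\cdot\frac13\cdot\Bigl(\frac23\Bigr)^2+\Bigl(\frac13\Bigr)^3=\frac{13}{27}.\qedhere
\]
\end{proof}

The faulty step in \cite{CMV21} is the claim that $\omega_{s,T}$ and $\beta_{s,T}$
are identically distributed. It says that $s$ has the same conditional law in the
algorithm as in the LP, given a set $\Lambda$ that contains the adhesions on
\emph{both} sides. In the example, $\Lambda=\{u,v\}$. Given that $u$ and $v$ are
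separated, the LP always puts $s$ with $u$, whereas the algorithm does so with
probability $2/3$. The example also violates the inequality that \cite{CMV21}
derandomizes, since the ratio of expected capacity to expected demand is $27/13$,
more than twice the LP value. It does not refute the statement of their theorem.

The constant in Lemma~\ref{lem:inequality} cannot be improved. Take $\tau=-\sigma$
and the following distribution.
\[
\begin{array}{c|rrrr}
\text{probability}&3/8&3/8&1/8&1/8\\\hline
U&0&0&-1&1\\
W&1&-1&1&-1\\
\sigma&1&-1&-1&1
\end{array}
\]
Then $a=U$ and $b=-W/2$, so $1-\EE(ab)=7/8$, while $1-\EE(\sigma\tau)=2$. Encode
$U$ by two vertices and $W$ by one, and put these three in a root bag. One child
contains $s$ and the vertices of $U$, and the other contains $t$ and the vertex of
$W$. With $\sigma$ and $\tau$ as the labels of $s$ and $t$, the rounding of
\cite{CMV21} cuts the pair $\{s,t\}$, of LP value $1$, with probability exactly
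$7/16$. So no edge-by-edge guarantee for that rounding that holds for all feasible
solutions can improve on $16/7$.

For any constant $c$, the algorithm of \cite{GTW13} gives the factor $2$ in time
$2^{2^{O(k)}}|\calI|^{O(1)}$ when $n\le2^{2^{ck}}$. We leave open whether the
factor $2$ can be reached in this time, or in any $\FPT$ time, for all $n$.

\end{document}
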